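\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\TV}{TV}

\title{Optimal Smoothing in Kullback-Leibler\\ Distributionally Robust Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a continuous event set, the cost certificates of Kullback-Leibler (KL) distributionally robust optimization can fail to hold uniformly over decisions. Liu, Van Parys and Lam restore a failure probability of $e^{-rN+o(N)}$ on compact subsets of $\R^d$ by smoothing the divergence at a fixed radius. We determine how much smoothing is needed. On any Polish space with a bounded metric, a Wasserstein radius computed from the data gives a failure probability of at most $e^{-rN}$, with no prefactor, for every sample size $N\ge2$ and every rate $r$. This radius never exceeds $48$ times the worst-case mean error of the empirical distribution, and this order is optimal. The resulting predictor attains, almost surely in the limit, the smallest value available to any feasible procedure. In $\R^d$ we also locate the threshold at which the exponential rate is lost, for both Wasserstein and L\'evy-Prokhorov smoothing. The main tool is a finite-sample Sanov inequality that needs no assumption on dimension, compactness or moments.
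\end{abstract}

\section{Introduction}

Consider the stochastic optimization problem $\inf_{x\in X}c(x,P)$, where $c(x,P)=\E_P[\ell(x,\xi)]$ and the loss $\ell$ is measurable in $\xi\in\Sigma$ and bounded below. The distribution $P$ is seen only through independent samples $\xi_1,\dots,\xi_N$ with empirical distribution $P_N$. A data-driven method replaces $c(x,P)$ by a predictor $\hat c_N(x)$ and minimizes it. Since the chosen decision depends on the data, the relevant risk is the disappointment probability
\begin{equation}\label{eq:dis}
\Prob\big[\exists x\in X \text{ s.t. } c(x,P)>\hat c_N(x)\big].
\end{equation}
Our goal is to keep \eqref{eq:dis} below $e^{-rN}$ with predictions that are as small as possible.

\subsection{Motivation: The Price of Smoothing}

Distributionally robust optimization (DRO) predicts the worst cost over an ambiguity set. \citet{VEK} showed that the Kullback-Leibler (KL) ball $\{P:\KL(P_N,P)\le r\}$ is the optimal choice for a fixed decision. \citet{LVL} found that, for this choice, \eqref{eq:dis} can equal one when $\Sigma$ is an interval. Their remedy lets the center of the ball move by $\epsilon$ in the Wasserstein or L\'evy-Prokhorov (LP) distance.

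For compact $\Sigma\subset\R^d$ and fixed $\epsilon>0$, their main results (Theorems 5.2 and 5.4) state that \eqref{eq:dis} then decays at rate $r$, and that the predictor approaches the least conservative value as $\epsilon\downarrow0$. Their finite-sample bound on \eqref{eq:dis} has the form
\begin{equation}\label{eq:old}
(C/\epsilon)^{\mc N(\epsilon/C)}\,e^{-rN},
\end{equation}
where $\mc N$ is the covering number of $\Sigma$.

This leaves the choice of $\epsilon$ open. A fixed radius leaves a bias that more data cannot remove. A shrinking radius inflates the prefactor in \eqref{eq:old}. On a full-dimensional set the prefactor is subexponential only when $\epsilon\gg(\log N/N)^{1/d}$, and at $\epsilon\asymp N^{-1/d}$ the bound is vacuous. We show that $\epsilon\asymp N^{-1/d}$ is nevertheless the right Wasserstein radius for $d\ge3$, and that at this radius no prefactor is needed.

\subsection{Literature Review}

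\paragraph{Smoothed divergences.} Smoothing the KL divergence goes back to the universal tests of \citet{ZG}. \citet{CVB} use it at a fixed radius to build confidence sets from corrupted data. A different route applies the method of types to a growing partition \citep{Tus,Barron}. It gives a subexponential prefactor when there are $o(N)$ cells, and we use it for the easy half of Theorem~\ref{thm:threshold}(i).

\paragraph{Finite-sample large deviations.} \citet{Csi} obtained Sanov's upper bound without a prefactor for convex sets, by conditioning the sample on the rare event. Our event is the complement of a convex set. \citet{Bal} studies the dependence created by conditioning on such events and bounds it by counting types on finite alphabets. We use the entropy chain rule along predictive laws, as in \citet{DE}, and control those laws by exchangeability. The latter idea is related to information-theoretic proofs of de Finetti's theorem \citep{GK}.

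\paragraph{Mean-field bounds.} The intermediate inequality \eqref{eq:soft} in our proof is an empirical-process counterpart of the Gaussian inequality of \citet{Vit} and of the mean-field estimates of \citet{Eld}, \citet{Aus} and \citet{Aug}. In a similar spirit, \citet{Mun} proved that $N$-particle control problems with Wasserstein-Lipschitz costs converge at the rate of the empirical measure when $d\ge2$. We are not aware of an earlier form of Theorem~\ref{thm:sanov} or Theorem~\ref{thm:exact}.

\section{Main Contributions}

Following \citet{LVL}, but allowing dependence on $N$, we call a sequence of predictors \emph{uniformly feasible} at rate $r$ if, for every $P$,
\[
\limsup_{N\to\infty}\frac1N\log\Prob\big[\exists x\in X\text{ s.t. }c(x,P)>\hat c_N(x)\big]\le-r .
\]
It is \emph{pointwise feasible} if this holds for each fixed $x$. Events that are not evidently measurable are given their outer probability. Our contributions are as follows.

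\begin{itemize}[leftmargin=1em]
\item \textbf{Uniform Feasibility without a Prefactor:} With a radius obtained by subsampling, \eqref{eq:dis} is at most $e^{-rN}$ for all $N\ge2$, all $r$ and all losses (Theorem~\ref{thm:exact}). The event set need not be compact or finite-dimensional.

\item \textbf{Optimality of the Radius:} On every infinite Polish space with a bounded metric, the smallest deterministic Wasserstein radius with this guarantee has the order of $\sup_P\E\,W(P_N,P)$ (Theorem~\ref{thm:optimal}).

\item \textbf{Exact Least Conservativeness:} Our predictor has no tuning parameter, and its almost sure limit is a lower bound for every pointwise feasible sequence (Theorem~\ref{thm:efficient}). The competitors need no regularity, and no separate limit in $\epsilon$ is taken.

\item \textbf{Critical Smoothing in $\R^d$:} We characterize the radii that preserve the exponential rate (Theorem~\ref{thm:threshold}). The characterization is complete for LP smoothing, and for Wasserstein smoothing when $d\le2$. For Wasserstein smoothing with $d\ge3$, we find the critical order for every $r$ and the critical constant as $r\downarrow0$. The constant at a fixed $r>0$ remains open.
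\end{itemize}

Table~\ref{tab} collects the results in the Euclidean case.

\begin{table}[ht]
\centering
\caption{Smoothing required on a compact $\Sigma\subset\R^d$ with nonempty interior.}\label{tab}
\medskip
\begin{tabular}{lll}
\hline
Smoothing & Smallest radius giving $e^{-rN}$ for all $r$ & Uniform feasibility at a given rate $r$\\
\hline
Wasserstein, $d=1$ & $\asymp N^{-1/2}$ & if and only if $N\epsilon_N\to\infty$\\
Wasserstein, $d=2$ & $\asymp(\log N/N)^{1/2}$ & if and only if $N^{1/2}\epsilon_N\to\infty$\\
Wasserstein, $d\ge3$ & $\asymp N^{-1/d}$ & threshold at a constant times $N^{-1/d}$\\
LP, $d\ge1$ & $\asymp N^{-1/(d+2)}$ & if and only if $N^{1/d}\epsilon_N\to\infty$\\
\hline
\end{tabular}
\end{table}

\section{Smoothed KL-DRO}

\subsection{Statistical Distances}

Let $\Sigma$ be a Polish space, and give the set $\mc P(\Sigma)$ of distributions the weak topology. We write $Qg=\int g\,\mathrm dQ$, and $\KL(Q,P)=Q\log(\mathrm dQ/\mathrm dP)$ if $Q\ll P$ and $+\infty$ otherwise.

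Fix a nonempty class $\mc F$ of bounded continuous functions and set
\[
\Delta(Q,Q')=\sup_{f\in\mc F}|Qf-Q'f|,\qquad B=\sup_{\xi,\xi'\in\Sigma}\Delta(\delta_\xi,\delta_{\xi'}).
\]
We assume that each $\Delta(\delta_\xi,\delta_{\xi'})$ is finite and that $B>0$, but $B$ may be infinite. The distance $\Delta$ is convex and lower semicontinuous, and it satisfies the triangle inequality.

The main example takes $\mc F$ to be the bounded $1$-Lipschitz functions for a complete metric inducing the topology. Then $\Delta$ is the Wasserstein distance $W$ and $B$ is the diameter. On a finite set, the $[0,1]$-valued functions give the total variation distance $\TV$, with $B=1$. Pinsker's inequality yields
\begin{equation}\label{eq:pinsker}
\Delta(Q,P)\le B\TV(Q,P)\le B\sqrt{\KL(Q,P)/2}.
\end{equation}
For $\Sigma\subset\R^d$ we also use $\LP(Q,Q')$, the infimum of all $\epsilon>0$ such that $Q(S)\le Q'(S^\epsilon)+\epsilon$ and $Q'(S)\le Q(S^\epsilon)+\epsilon$ for every Borel set $S$. Here $S^\epsilon$ is the $\epsilon$-neighborhood of $S$.

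\subsection{Smoothed Divergences and DRO Predictors}

The smoothed divergence and its predictor are
\[
D^\epsilon(\hat P,P)=\inf\{\KL(Q,P):\Delta(\hat P,Q)\le\epsilon\},\qquad
\hat c^{\,\epsilon}_r(x,\hat P)=\sup\{c(x,P):D^\epsilon(\hat P,P)\le r\}.
\]
LP smoothing replaces $\Delta$ by $\LP$. For $W$ and $\LP$ these are the predictors of \citet{LVL}, whose Section~8 gives tractable reformulations. The unsmoothed predictor is $\hat c_r(x,\hat P)=\sup\{c(x,P):\KL(\hat P,P)\le r\}$.

Disappointment of $\hat c^{\,\epsilon}_r(\cdot,P_N)$ implies $D^\epsilon(P_N,P)>r$. For Wasserstein or LP smoothing on a compact set, there is a jointly continuous loss for which the two events coincide (Lemma~\ref{lem:loss}). Guarantees that hold for all losses are therefore statements about the tail of $D^\epsilon(P_N,P)$.

\subsection{The Subsampling Error}

For nonempty $T\subseteq\{1,\dots,N\}$, let $P_T$ be the empirical distribution of $(\xi_i)_{i\in T}$. For $N\ge2$ define
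\[
s_{N,k}=\binom Nk^{-1}\sum_{|T|=k}\Delta(P_T,P_N),\qquad s_N=\frac1{N-1}\sum_{k=1}^{N-1}s_{N,k}.
\]
Thus $s_N$ is the mean distance from the data to a random subsample of uniformly random size. Its population counterparts are
\[
w_N(P)=\E_P\,\Delta(P_N,P),\qquad w_N=\sup_{P\in\mc P(\Sigma)}w_N(P).
\]

\section{Finite-Sample Feasibility}\label{sec:finite}

\subsection{A Sanov Inequality on General Spaces}

Our first result holds even when $B=\infty$.

\begin{theorem}[Finite-sample Sanov inequality]\label{thm:sanov}
For every $P\in\mc P(\Sigma)$, $N\ge2$ and $b>0$,
\[
\E\left[\frac{b}{b+3s_N}\exp\Big((N-1)\,D^{3s_N+b}(P_N,P)\Big)\right]\le1 .
\]
\end{theorem}

Theorem~\ref{thm:sanov} is proved by tilting the law of the sample. Under the tilted law, the conditional distribution of one observation given the earlier ones serves as the smoothed center $Q$. The chain rule bounds its divergence from $P$, and exchangeability bounds its distance from $P_N$ by subsampling errors. No net of $\Sigma$ or of $\mc P(\Sigma)$ is used.

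By Markov's inequality, with probability at least $1-e^{-rN}$,
\[
D^{3s_N+b}(P_N,P)\le\frac{rN+\log(1+3s_N/b)}{N-1}.
\]
This gives a confidence set for $P$ on any Polish metric space, without moment assumptions.

Neither the constant $1$ nor the factor $N-1$ in Theorem~\ref{thm:sanov} can be improved. On a finite metric space, the samples with $\xi_1=\dots=\xi_N$ alone contribute $\sum_{\xi:P(\xi)>0}P(\xi)^NP(\xi)^{-(N-1)}=1$ in the limit $b\downarrow0$.

\subsection{Removing the Prefactor}

When $B$ is finite, the correction terms can be absorbed into the radius. Bounded metrics cost no generality in the event set: on $\R^d$, for instance, one can use $\min\{\|\xi-\xi'\|,1\}$.

\begin{theorem}[Uniform feasibility without a prefactor]\label{thm:exact}
Suppose $B<\infty$ and let
\[
\hat\epsilon_N=4s_N+\frac{2B}{\sqrt N}.
\]
For every $P\in\mc P(\Sigma)$, $N\ge2$, $r\ge0$ and every loss function,
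\[
\Prob\big[\exists x\in X\text{ s.t. }c(x,P)>\hat c_r^{\,\hat\epsilon_N}(x,P_N)\big]\le\Prob\big[D^{\hat\epsilon_N}(P_N,P)>r\big]\le e^{-rN}.
\]
Moreover, $\hat\epsilon_N\le48\,w_N$ for every sample.
\end{theorem}

Any larger radius inherits the guarantee, so one may use an upper bound on $s_N$ or simply $48w_N$. We have not optimized the numerical constants.

The data-driven radius also adapts to $P$. Since $\E s_{N,k}\le w_k(P)+w_N(P)\le2w_k(P)$,
\[
\E\,\hat\epsilon_N\le\frac8{N-1}\sum_{k=1}^{N-1}w_k(P)+\frac{2B}{\sqrt N}.
\]
If $w_k(P)=O(k^{-1/m})$ for some intrinsic dimension $m\ge2$, then $\E\hat\epsilon_N=O(N^{-1/m})$, whatever the ambient dimension.

\subsection{Optimality of the Radius}

Let $\epsilon_N^\star$ be the infimum of all constants $\epsilon$ such that $\Prob[D^\epsilon(P_N,P)>r]\le e^{-rN}$ for all $P$ and all $r\ge0$.

\begin{theorem}[Optimal order of the radius]\label{thm:optimal}
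\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $B<\infty$ and $N\ge2$, then $w_N-\frac54BN^{-1/2}\le\epsilon_N^\star\le48\,w_N$.
\item For Wasserstein smoothing on an infinite space of finite diameter, there is $c>0$ such that $c\,w_N\le\epsilon_N^\star\le48\,w_N$ for all $N\ge400$.
\item For LP smoothing on a compact $\Sigma\subset\R^d$ with nonempty interior, $\epsilon_N^\star\asymp N^{-1/(d+2)}$.
\end{enumerate}
\end{theorem}

For a compact $\Sigma\subset\R^d$ with nonempty interior, the Wasserstein error $w_N$ has order $N^{-1/2}$, $(\log N/N)^{1/2}$ and $N^{-1/d}$ for $d=1$, $d=2$ and $d\ge3$, respectively \citep{AKT,BL}. This gives the middle column of Table~\ref{tab}. The smoothing thus only has to absorb the \emph{typical} error of $P_N$. The KL radius accounts for all rarer deviations, with the exact exponent.

\section{Exponential-Rate Efficiency}\label{sec:eff}

\citet[Theorem~5.4]{LVL} show that no least conservative upper semicontinuous predictor exists when KL-DRO is infeasible. Their predictors do not depend on $N$. Once such dependence is allowed, the optimum is attained in the following sense.

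\begin{theorem}[Least conservativeness]\label{thm:efficient}
Let $\Delta=W$ for a bounded metric, let $r>0$, and let $\ell(x,\cdot)$ be bounded and upper semicontinuous for each $x$. Put $\hat c_N(x)=\hat c_r^{\,\hat\epsilon_N}(x,P_N)$. If $\tilde c_N$ is any sequence of functions of the decision and the sample that is pointwise feasible at rate $r$, then for every $P$ and $x$,
\[
\lim_{N\to\infty}\hat c_N(x)=\hat c_r(x,P)\le\liminf_{N\to\infty}\tilde c_N(x)\qquad\text{almost surely.}
\]
If in addition every $\ell(x,\cdot)$ is $L$-Lipschitz, then
\[
\sup_{x\in X}\big(\hat c_N(x)-\hat c_r(x,P)\big)\le2L\sqrt{B\,(\hat\epsilon_N+W(P_N,P))}.
\]
\end{theorem}

The lower bound on $\tilde c_N$ is the classical change-of-measure argument of \citet{Bah}. The theorem shows that this bound is met by a predictor whose guarantee is both uniform over decisions and exact at each $N$.

Because $\mc F$ is arbitrary, the smoothing can also be matched to the loss. Its size then depends on the loss class rather than on the dimension of $\Sigma$.

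\begin{corollary}[KL-DRO with a margin]\label{cor:margin}
Let each $\ell(x,\cdot)$ be bounded and continuous, and take
\[
\mc F=\{\phi\circ\ell(x,\cdot):x\in X,\ \phi:\R\to\R\text{ is }1\text{-Lipschitz}\}.
\]
If $B<\infty$, then for all $P$, $N\ge2$ and $r>0$,
\[
\Prob\big[\exists x\in X\text{ s.t. }c(x,P)>\hat c_r(x,P_N)+2\sqrt{B\hat\epsilon_N}\,\big]\le e^{-rN}.
\]
\end{corollary}

If $X$ and $\Sigma$ are compact and $\ell$ is jointly continuous, this class is totally bounded in the uniform norm modulo constants, so $w_N\to0$. In particular, a vanishing margin repairs the counterexample of \citet[Theorem~5.1]{LVL}.

\section{Critical Smoothing in Euclidean Space}\label{sec:critical}

We now return to the setting of \citet{LVL} and ask only for the exponential rate. Let $\Sigma\subset\R^d$ be compact with nonempty interior $\Sigma^\circ$, and write $|\cdot|$ for volume. Call a deterministic positive sequence $(\epsilon_N)$ \emph{admissible} at rate $r$ if $\hat c_r^{\,\epsilon_N}(\cdot,P_N)$ is uniformly feasible at rate $r$ for every loss.

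Let $U_0$ be the uniform distribution on $[0,1]^d$ and, for the Euclidean Wasserstein distance, set
\[
\beta_d=\lim_{n\to\infty}n^{1/d}w_n(U_0).
\]
We have $\beta_1=\infty$ by the central limit theorem and $\beta_2=\infty$ by \citet{AKT}. For $d\ge3$, \citet[Theorem~2]{DSS} prove that the limit exists in $(0,\infty)$. They also prove that $\limsup_N N^{1/d}w_N(P)\le\beta_d\int p^{1-1/d}$ for compactly supported $P$, where $p$ is the density of the absolutely continuous part of $P$. H\"older's inequality then gives
\begin{equation}\label{eq:dss}
\limsup_{N\to\infty}N^{1/d}w_N(P)\le\beta_d|\Sigma|^{1/d}\qquad\text{for all }P\in\mc P(\Sigma).
\end{equation}

\begin{theorem}[Threshold for uniform feasibility]\label{thm:threshold}
Let $r>0$.
\begin{enumerate}[label=(\roman*)]
\item For LP smoothing in any dimension, and for Wasserstein smoothing with $d\le2$, the sequence $(\epsilon_N)$ is admissible if and only if $N^{1/d}\epsilon_N\to\infty$.
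\item For Wasserstein smoothing with $d\ge3$, there is a constant $C$, depending only on $\Sigma$, such that $(\epsilon_N)$ is
\begin{align*}
\text{admissible if}\quad&\liminf_{N\to\infty}N^{1/d}\epsilon_N>\beta_d|\Sigma|^{1/d}+C\min\{r,1\}^{(d-1)/(2d)},\\
\text{not admissible if}\quad&\liminf_{N\to\infty}N^{1/d}\epsilon_N<\beta_d|\Sigma^\circ|^{1/d}.
\end{align*}
\end{enumerate}
All the negative statements hold for a single jointly continuous loss on $[0,1]\times\Sigma$.
\end{theorem}

The negative statements rest on one observation. Below the threshold, even a typical sample carries a positive amount of divergence that smoothing cannot remove, and this amount is lost from the exponent. The positive statement in (ii) couples the conditioned sample with an independent one, in the manner of \citet{Mar}.

When $\Sigma$ has a boundary of volume zero, as any convex body does, the critical constant in (ii) converges to $\beta_d|\Sigma|^{1/d}$ as $r\downarrow0$. We do not know whether it equals this value for every $r$.

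\appendix

\section{Supporting Lemmas}\label{sec:lemmas}

Fix $P$ and abbreviate $D^\epsilon(\hat P)=D^\epsilon(\hat P,P)$. For $\lambda\ge0$ let
\[
\Phi_\lambda(\hat P)=\inf_{e\ge0}\{D^e(\hat P)+\lambda e\}.
\]
This penalized divergence is of the type studied by \citet{DM}. It is nonnegative, and it is nondecreasing and concave in $\lambda$. For $\lambda>0$ and every $Q$,
\begin{equation}\label{eq:phi}
\Phi_\lambda(\hat P)\le\KL(Q,P)+\lambda\Delta(\hat P,Q).
\end{equation}

\begin{lemma}[Regularity and duality]\label{lem:dual}
The function $(\epsilon,\hat P)\mapsto D^\epsilon(\hat P)$ is lower semicontinuous, and its defining infimum is attained when finite. Both facts also hold for LP smoothing. The function $(\lambda,\hat P)\mapsto\Phi_\lambda(\hat P)$ is measurable, and
\[
D^\epsilon(\hat P)=\sup_{\lambda\ge0}\{\Phi_\lambda(\hat P)-\lambda\epsilon\}.
\]
\end{lemma}

\begin{lemma}[Trading divergence for distance]\label{lem:shrink}
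If $B<\infty$ and $a\ge0$, then
\[
D^{\epsilon+B/N}(\hat P)\le\frac{N-1}ND^\epsilon(\hat P)\qquad\text{and}\qquad D^{\epsilon+B\sqrt{a/2}}(\hat P)\le\big(D^\epsilon(\hat P)-a\big)_+ .
\]
\end{lemma}

\begin{lemma}[Subsampling]\label{lem:sub}
Suppose $B<\infty$ and $1\le k\le N$. Then $s_{N,k}\le w_k(P_N)$ and $w_k\le4\sqrt{N/k}\,w_N$. Consequently $s_N\le8w_N$ and $B\le8\sqrt N\,w_N$.
\end{lemma}

The first inequality in Lemma~\ref{lem:sub} is the comparison of \citet{Hoe} between sampling with and without replacement. Formula \eqref{eq:kldual} below is known on compact sets \citep{HT,VEK}, and we include a proof for general $\Sigma$.

\begin{lemma}[Stability of KL-DRO]\label{lem:stable}
Let $r>0$, and let $g=\ell(x,\cdot)$ be bounded, with $g^*=\sup g$ and $\sup g-\inf g\le A$. Then
\begin{equation}\label{eq:kldual}
\hat c_r(x,Q)=\inf_{\alpha>g^*}\{\alpha-\theta_Q(\alpha)\},\qquad\theta_Q(\alpha)=\exp\big(Q\log(\alpha-g)-r\big).
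\end{equation}
If $g$ is upper semicontinuous, so is $\hat c_r(x,\cdot)$. If $\omega$ is the Wasserstein distance on $\R$ between the laws of $g$ under $Q$ and $Q'$, then $|\hat c_r(x,Q')-\hat c_r(x,Q)|\le2\sqrt{A\omega}$.
\end{lemma}

\begin{lemma}[A loss that detects noncoverage]\label{lem:loss}
If $\Sigma$ is compact, there is a jointly continuous loss on $[0,1]\times\Sigma$ with the following property. For Wasserstein or LP smoothing, $D^\epsilon(\hat P,P)>r$ implies that $c(x,P)>\hat c^{\,\epsilon}_r(x,\hat P)$ for some $x$.
\end{lemma}

For a signed measure $\nu$ on $\R^d$, let $\|\nu\|_h$ be the supremum of $\nu f$ over $1$-Lipschitz functions $f:\R^d\to[-h,h]$. The last lemma says that almost all of the matching cost is detected by very small test functions. It is a form of the principle that boundary conditions do not affect the matching constant; see \citet{HW} for general results of that kind.

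\begin{lemma}[Bounded potentials]\label{lem:potential}
Let $U$ be uniform on a bounded open set $O\subset\R^d$ of volume $v>0$. For every $c<\beta_dv^{1/d}$ there is $b>0$ such that
\[
\liminf_{N\to\infty}N^{1/d}\,\E_U\|P_N-U\|_{bN^{-1/d}}>c .
\]
\end{lemma}

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:lemmas}}

\subsubsection{Proof of Lemma~\ref{lem:dual}}
\begin{proof}
The sublevel sets of $\KL(\cdot,P)$ are weakly compact \citep[Lemma~1.4.3]{DE}, and $\Delta$ and $\LP$ are lower semicontinuous. Extracting a convergent subsequence of near-minimizers gives attainment and lower semicontinuity.

Since $D^e$ is nonincreasing in $e$, the infimum defining $\Phi_\lambda$ may be restricted to rational $e>0$. This gives measurability.

Finally, extend $e\mapsto D^e(\hat P)$ by $+\infty$ for $e<0$. This function is convex and lower semicontinuous. If it is identically infinite, the duality formula is trivial. Otherwise it is the supremum of its affine minorants. These have nonpositive slopes, and the largest one with slope $-\lambda$ is $e\mapsto\Phi_\lambda(\hat P)-\lambda e$.
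\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:shrink}}
\begin{proof}
Assume that $D=D^\epsilon(\hat P)$ is finite and let $Q$ attain it. For $t\in[0,1]$ put $Q_t=(1-t)Q+tP$. Convexity and \eqref{eq:pinsker} give
\[
\KL(Q_t,P)\le(1-t)D,\qquad\Delta(Q,Q_t)\le tB\min\{1,\sqrt{D/2}\}.
\]
For the first claim take $t=1/N$. For the second take $t=1$ if $D\le a$, and $t=a/D$ otherwise. In both cases $t\sqrt D\le\sqrt a$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sub}}
\begin{proof}
Fix the sample. Draw independent uniform indices $J_1,\dots,J_k$ from $\{1,\dots,N\}$, and then a uniform $k$-set $T$ containing them. By symmetry $T$ is uniform, and $\E[k^{-1}\sum_i\delta_{\xi_{J_i}}\mid T]=P_T$. Jensen's inequality gives $s_{N,k}\le w_k(P_N)$.

Write $\|\nu\|=\sup_{f\in\mc F}|\nu f|$ and let $\sigma_i$ be independent random signs. Symmetrization gives
\[
kw_k\le\sup_{z,z'\in\Sigma^k}\E\Big\|\sum_{i=1}^k\sigma_i\nu_i\Big\|,\qquad\nu_i=\delta_{z_i}-\delta_{z_i'}.
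\]
Fix $z,z'$ and sample $N$ points from $Q=(2k)^{-1}\sum_i(\delta_{z_i}+\delta_{z'_i})$. Each point is generated by a uniform index $I_j$ and an independent sign $\tau_j$ that chooses between $z_{I_j}$ and $z'_{I_j}$. Then $P_N-Q=Y+Z$, where $Y$ depends only on the indices and
\[
Z=\frac1{2N}\sum_{i=1}^kS_i\nu_i,\qquad S_i=\sum_{j:I_j=i}\tau_j .
\]
As $(Y,Z)$ and $(Y,-Z)$ have the same law, $\E\|Y+Z\|\ge\E\|Z\|$. As $(S_i)$ has the law of $(\sigma_i|S_i|)$, Jensen's inequality yields
\[
w_N\ge\frac{\E|S_1|}{2N}\,\E\Big\|\sum_i\sigma_i\nu_i\Big\|.
\]
With $a=N/k\ge1$ we have $\E S_1^2=a$ and $\E S_1^4\le a+3a^2\le4a^2$. H\"older's inequality gives $\E|S_1|\ge\sqrt a/2$. Hence $w_N\ge\frac14\sqrt{k/N}\,w_k$.

The bound on $s_N$ now follows from $\sum_{k<N}k^{-1/2}\le2\sqrt{N-1}-1\le2(N-1)/\sqrt N$. Two-point distributions show that $w_1\ge B/2$, which gives the bound on $B$.
\end{proof}

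\subsubsection{Proof of Lemma~\ref{lem:stable}}
\begin{proof}
If $\KL(Q,P')\le r$, the Gibbs inequality gives $Q\log(\alpha-g)\le r+\log(\alpha-P'g)$. This proves ``$\le$'' in \eqref{eq:kldual}.

For the converse, let $m(\alpha)=\theta_Q(\alpha)\,Q[(\alpha-g)^{-1}]$. This function is continuous and tends to $e^{-r}<1$ as $\alpha\to\infty$. Whenever $m(\alpha)\le1$ and $\zeta\in\Sigma$, the distribution
\[
P'=\frac{\theta_Q(\alpha)}{\alpha-g}\,Q+(1-m(\alpha))\delta_\zeta
\]
satisfies $\KL(Q,P')\le r$ and $P'g=\alpha-\theta_Q(\alpha)-(1-m(\alpha))(\alpha-g(\zeta))$. If $m(\alpha)=1$ for some $\alpha$, we are done. Otherwise $m<1$ throughout, and we let $\alpha\downarrow g^*$ and $g(\zeta)\to g^*$.

If $g$ is upper semicontinuous, then $\log(\alpha-g)$ is bounded and lower semicontinuous. So \eqref{eq:kldual} is an infimum of upper semicontinuous functions of $Q$.

For the last claim assume $\omega>0$, and put $a=\alpha-g^*$ and $\delta=\sqrt{A\omega}\le A$. The map $u\mapsto\log(\alpha+\delta-u)$ is $(a+\delta)^{-1}$-Lipschitz for $u\le g^*$, and $\theta_Q(\alpha)\le a+A$. Therefore
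\[
\theta_{Q'}(\alpha+\delta)\ge\theta_Q(\alpha)e^{-\omega/(a+\delta)}\ge\theta_Q(\alpha)-\frac{a+A}{a+\delta}\,\omega\ge\theta_Q(\alpha)-\frac{A\omega}\delta .
\]
By \eqref{eq:kldual}, $\hat c_r(x,Q')\le\hat c_r(x,Q)+\delta+A\omega/\delta$. Exchanging $Q$ and $Q'$ finishes the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:loss}}
\begin{proof}
Let $g_1,g_2,\dots$ be dense in the unit ball of $C(\Sigma)$. Set $\ell(0,\cdot)=0$ and $\ell(1/j,\cdot)=g_j/j$, and interpolate linearly in $x$. This loss is jointly continuous.

Wasserstein and LP balls are convex and compact, and $\KL$ is jointly convex and lower semicontinuous. Hence $\{P':D^\epsilon(\hat P,P')\le r\}$ is convex and compact. If $P$ lies outside this set, the Hahn-Banach theorem separates the two strictly by a continuous function. By density, some $g_j$ also separates them. Take $x=1/j$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:potential}}
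\begin{proof}
Let $\mc G_0$ be the set of $1$-Lipschitz functions on $[0,1]^d$ with zero integral. It is compact in the uniform norm, and its members are bounded by $\sqrt d$. For nonempty $\mc G\subseteq\mc G_0$ and independent uniform points $Z_i$, put
\[
A_n(\mc G)=\E\sup_{g\in\mc G}\sum_{i=1}^ng(Z_i).
\]
By Jensen's inequality, $A_n(\mc G)$ is nonnegative and nondecreasing in $n$. Also $A_n(\mc G_0)=n\,w_n(U_0)$.

\emph{Step 1: gluing.} Fix $n$, a number $\gamma>0$, and a class $\mc G$ of uniform diameter at most $\theta$. Let $t=n+n^{2/3}$ and $h=(tv/N)^{1/d}$. Consider those cubes $K_j=h(1+\gamma)j+[0,h]^d$, $j\in\mathbb Z^d$, that lie in $O$. Each has $U$-mass $t/N$, and there are at least $(1-o(1))N/(t(1+\gamma)^d)$ of them. Call their union $K$.

Let $\psi:\R\to[0,1]$ be the periodic function that, starting at the origin, rises linearly from $0$ to $1$ over length $h$, is constant over length $\gamma h$, falls linearly to $0$ over length $h$, and is constant over length $\gamma h$. Let $\pi$ apply $\psi$ to each coordinate. Then $h\pi$ is $1$-Lipschitz and maps each $K_j$ isometrically onto $[0,h]^d$.

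Choose any $g_j\in\mc G$ and set $f=h\,g_j\circ\pi$ on $K_j$. Points $y,z$ in different cubes are at least $\gamma h$ apart, so
\[
|f(y)-f(z)|\le\|y-z\|+\theta h\le(1+\theta/\gamma)\|y-z\|.
\]
Thus $f/(1+\theta/\gamma)$ extends to a $1$-Lipschitz function on $\R^d$ bounded by $h\sqrt d$. Its $U$-integral over $K$ is zero.

Condition on which samples fall in $K$ and on their positions. The conditional mean of $P_N-U$ is
\[
(P_N-U)|_K+(U(K)-P_N(K))\,U(\cdot\mid K^c).
\]
Apply Jensen's inequality and optimize each $g_j$ separately. With $N_j$ the number of samples in $K_j$, we obtain
\[
\E\|P_N-U\|_{h\sqrt d}\ge\frac{h}{N(1+\theta/\gamma)}\sum_j\E A_{N_j}(\mc G)-h\sqrt{d/N}.
\]
Chebyshev's inequality gives $\Prob[N_j\ge n]\ge1-tn^{-4/3}$. With $b=\sqrt d\,(tv)^{1/d}$ it follows that
\begin{equation}\label{eq:glue}
\liminf_{N\to\infty}N^{1/d}\,\E\|P_N-U\|_{bN^{-1/d}}\ge\frac{v^{1/d}(1-tn^{-4/3})}{(1+\gamma)^d(1+\theta/\gamma)}\;t^{1/d-1}A_n(\mc G).
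\end{equation}

\emph{Step 2: choice of $\mc G$.} For $d\le2$ take $\mc G=\mc G_0$, $\theta=2\sqrt d$ and $\gamma=1$. Since $\beta_d=\infty$, the right side of \eqref{eq:glue} tends to infinity with $n$.

For $d\ge3$ take $\theta=\gamma^2$ and cover $\mc G_0$ by subsets $\mc G_1,\dots,\mc G_M$ of diameter at most $\theta$. By the Efron-Stein inequality, each of the $M$ suprema has standard deviation at most $\sqrt{dn}$. Hence
\[
\max_iA_n(\mc G_i)\ge A_n(\mc G_0)-M\sqrt{dn}=(\beta_d-o(1))\,n^{1-1/d}.
\]
Use the best $\mc G_i$ in \eqref{eq:glue}, and let $n\to\infty$ and then $\gamma\downarrow0$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:finite}}

\subsubsection{Proof of Theorem~\ref{thm:sanov}}
\begin{proof}
Write $n=N-1$.

\emph{Step 1: predictive laws.} Let $\mu$ be a distribution on $\Sigma^N$ with a bounded density with respect to $P^{\otimes N}$. For $0\le k<N$, let $Q_k$ be the conditional law under $\mu$ of $\xi_{k+1}$ given $\xi_1,\dots,\xi_k$. The chain rule states that
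\begin{equation}\label{eq:chain}
\KL(\mu,P^{\otimes N})=\sum_{k=0}^{N-1}\E_\mu\KL(Q_k,P).
\end{equation}

Suppose that the density is symmetric. Fix $1\le k\le n$ and let $T=\{1,\dots,k\}$. Given $\xi_1,\dots,\xi_k$, every remaining coordinate has law $Q_k$. So $Q_k=\E_\mu[P_{T^c}\mid\xi_1,\dots,\xi_k]$, and Jensen's inequality gives
\[
\E_\mu\Delta(P_T,Q_k)\le\E_\mu\Delta(P_T,P_{T^c}).
\]
Two uses of the triangle inequality, followed by the symmetry of $\mu$, yield
\[
\E_\mu\Delta(P_N,Q_k)\le2\,\E_\mu\Delta(P_T,P_N)+\E_\mu\Delta(P_{T^c},P_N)=\E_\mu[2s_{N,k}+s_{N,N-k}].
\]
Now fix $\lambda>0$. Apply \eqref{eq:phi} with $Q=Q_k$ and sum over $k=1,\dots,n$. Using \eqref{eq:chain} and dropping its nonnegative term $k=0$, we get
\begin{equation}\label{eq:entropy}
n\,\E_\mu\Phi_\lambda(P_N)\le\KL(\mu,P^{\otimes N})+3n\lambda\,\E_\mu s_N .
\end{equation}

\emph{Step 2: tilting.} For $M>0$ define
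\[
G=n\big(\min\{\Phi_\lambda(P_N),M\}-3\lambda s_N\big),\qquad Z=\E\big[e^G\,\mathbf 1\{s_N\le M\}\big].
\]
If $Z>0$, let $\mu$ have the bounded symmetric density $Z^{-1}e^G\mathbf 1\{s_N\le M\}$. Then $\KL(\mu,P^{\otimes N})=\E_\mu G-\log Z$, while \eqref{eq:entropy} gives $\E_\mu G\le\KL(\mu,P^{\otimes N})$. Hence $Z\le1$. Letting $M\to\infty$, monotone convergence gives
\begin{equation}\label{eq:soft}
\E\exp\big(n\,[\Phi_\lambda(P_N)-3\lambda s_N]\big)\le1\qquad\text{for all }\lambda>0 .
\end{equation}

\emph{Step 3: mixing over $\lambda$.} Put $\epsilon=3s_N+b$ and integrate \eqref{eq:soft} against the probability density $nb\,e^{-nb\lambda}$. This shows that
\[
V=nb\int_0^\infty\exp\big(n\,[\Phi_\lambda(P_N)-\lambda\epsilon]\big)\,\mathrm d\lambda
\]
has mean at most one. Since $\Phi_\lambda$ is nondecreasing in $\lambda$, for every $\lambda_0\ge0$ we have
\[
V\ge nb\,e^{n\Phi_{\lambda_0}(P_N)}\int_{\lambda_0}^\infty e^{-n\lambda\epsilon}\,\mathrm d\lambda=\frac b\epsilon\exp\big(n\,[\Phi_{\lambda_0}(P_N)-\lambda_0\epsilon]\big).
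\]
Taking the supremum over $\lambda_0$ and using Lemma~\ref{lem:dual} gives $V\ge(b/\epsilon)\exp(nD^\epsilon(P_N))$. This proves the theorem.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exact}}
\begin{proof}
Take $b=B/(2\sqrt N)$ and $a=N^{-1}\log(1+3s_N/b)$. By Theorem~\ref{thm:sanov}, the variable
\[
Y=\exp\big((N-1)D^{3s_N+b}(P_N)-Na\big)
\]
has mean at most one. Let $\epsilon'=3s_N+b+B/N+B\sqrt{a/2}$. Applying the two parts of Lemma~\ref{lem:shrink} in turn gives $ND^{\epsilon'}(P_N)\le(\log Y)_+$.

Since $\log(1+u)\le u$,
\[
B\sqrt{a/2}\le\sqrt{3s_NB/\sqrt N}\le s_N+\frac{3B}{4\sqrt N}.
\]
As $\frac12+\frac1{\sqrt N}+\frac34\le2$ for $N\ge2$, we obtain $\epsilon'\le\hat\epsilon_N$. Markov's inequality now gives
\[
\Prob[D^{\hat\epsilon_N}(P_N)>r]\le\Prob[Y>e^{rN}]\le e^{-rN}.
\]
Outside this event $P$ belongs to the ambiguity set, so no decision disappoints. Finally, Lemma~\ref{lem:sub} gives $\hat\epsilon_N\le32w_N+16w_N$.
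\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:optimal}}
\begin{proof}
(i) The upper bound is Theorem~\ref{thm:exact}. For the lower bound, suppose that $\epsilon$ has the guarantee, and take $r=1/N$. By \eqref{eq:pinsker},
\[
\Delta(P_N,P)\le\epsilon+B/\sqrt{2N}
\]
with probability at least $1-e^{-1}>1/2$. Changing one sample changes $\Delta(P_N,P)$ by at most $B/N$, so its variance is at most $B^2/(4N)$. A mean and a median differ by at most one standard deviation. Hence $w_N(P)\le\epsilon+(2^{-1/2}+\frac12)B/\sqrt N$ for every $P$, which proves (i).

For the remaining parts, let $t_{N,K}$ denote $\epsilon^\star_N$ for $\TV$ smoothing on $K\ge2$ points. In that setting $w_N\le\frac12\sqrt{K/N}$ by the Cauchy-Schwarz inequality. The uniform distribution shows that $w_k\ge\frac12$ for $k\le K/2$. Part (i) and Lemma~\ref{lem:sub} then give
\begin{equation}\label{eq:tv}
\frac18\sqrt{\min\{N,\lfloor K/2\rfloor\}}-\frac54\le\sqrt N\,t_{N,K}\le24\sqrt K .
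\end{equation}

(ii) Pick $800$ distinct points, and let $\delta>0$ be their smallest mutual distance. If $P$ is supported on them, so is every $Q$ with $\KL(Q,P)<\infty$. For such distributions $W\ge\delta\TV$. By \eqref{eq:tv},
\[
\epsilon^\star_N\ge\delta\,t_{N,800}\ge\frac{5\delta}{4\sqrt N}\qquad\text{for }N\ge400 .
\]
Together with (i), this gives $w_N\le(1+B/\delta)\epsilon_N^\star$.

(iii) For $\epsilon\le1$, partition $\Sigma$ into $K\le C_1\epsilon^{-d}$ Borel cells $A_j$ of diameter at most $\epsilon$. Let $\hat p$ and $p$ be the vectors of cell masses under $P_N$ and $P$. Any probability vector $q\ll p$ lifts to the distribution
\begin{equation}\label{eq:lift}
Q=\sum_jq_jP(\cdot\mid A_j),\qquad\text{which satisfies }\KL(Q,P)=\KL(q,p).
\end{equation}
If $\TV(\hat p,q)\le\epsilon$, then $P_N$ and $Q$ can be coupled to lie in the same cell with probability at least $1-\epsilon$. So $\LP(P_N,Q)\le\epsilon$. By \eqref{eq:tv}, the guarantee holds once $\epsilon>24\sqrt{C_1\epsilon^{-d}/N}$. This proves the upper bound.

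Conversely, for small $\epsilon$ the set $\Sigma$ contains $K=\lfloor c_1\epsilon^{-d}\rfloor$ points at mutual distance greater than $2\epsilon$, where $c_1>0$ depends only on $\Sigma$. For distributions on these points, $\LP\le\epsilon$ implies $\TV\le\epsilon$. The guarantee therefore requires $\epsilon\ge t_{N,K}$. By \eqref{eq:tv}, this fails for $\epsilon=cN^{-1/(d+2)}$ when $c$ is small and $N$ is large.
\end{proof}

\subsection{Proofs for Section~\ref{sec:eff}}

By attainment in Lemma~\ref{lem:dual},
\begin{equation}\label{eq:decomp}
\hat c_r^{\,\epsilon}(x,P_N)=\sup\{\hat c_r(x,Q):\Delta(P_N,Q)\le\epsilon\}.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:efficient}}
\begin{proof}
Fix $P$ and $x$, and take $P'$ with $\KL(P,P')<r'<r$. Consider the events
\[
E_N=\{\tilde c_N(x)<c(x,P')\},\qquad G_N=\Big\{P_N\log\frac{\mathrm dP}{\mathrm dP'}\le r'\Big\}.
\]
Under $P$, the strong law shows that almost surely $G_N$ holds for all large $N$. Pointwise feasibility under $P'$ gives
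\[
P^{\otimes N}(E_N\cap G_N)\le e^{r'N}(P')^{\otimes N}(E_N)\le e^{-(r-r')N+o(N)}.
\]
By the Borel-Cantelli lemma, $\liminf_N\tilde c_N(x)\ge c(x,P')$ almost surely. Mixing $P'$ with $P$ shows that the supremum of $c(x,P')$ over $\KL(P,P')<r$ equals $\hat c_r(x,P)$. Taking a maximizing sequence proves the lower bound. By Theorem~\ref{thm:exact}, this bound also applies to $\hat c_N$.

For the upper bound, a coupling of the samples gives $w_k(P_N)\le w_k(P)+2W(P_N,P)$. Lemma~\ref{lem:sub} then yields
\[
s_N\le\frac1{N-1}\sum_{k=1}^{N-1}w_k(P)+2W(P_N,P).
\]
Since the metric is bounded, $W$ metrizes weak convergence. So $W(P_N,P)\to0$ almost surely, and $w_k(P)\to0$. Hence $\hat\epsilon_N\to0$ almost surely.

Every $Q$ in \eqref{eq:decomp} satisfies $W(Q,P)\le\hat\epsilon_N+W(P_N,P)$. The upper semicontinuity in Lemma~\ref{lem:stable} now gives $\limsup_N\hat c_N(x)\le\hat c_r(x,P)$. For Lipschitz losses, apply the last part of that lemma with $A=LB$ and $\omega\le L\,W(Q,P)$.
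\end{proof}

\subsubsection{Proof of Corollary~\ref{cor:margin}}
\begin{proof}
For this class, $B$ is the supremum of the oscillations of the functions $\ell(x,\cdot)$. Moreover, $\Delta(Q,Q')$ bounds the quantity $\omega$ of Lemma~\ref{lem:stable} for every $x$. By \eqref{eq:decomp},
\[
\hat c_r^{\,\hat\epsilon_N}(x,P_N)\le\hat c_r(x,P_N)+2\sqrt{B\hat\epsilon_N},
\]
and Theorem~\ref{thm:exact} applies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:critical}}

\subsubsection{Proof of Theorem~\ref{thm:threshold}: Necessity}
\begin{proof}
Let $U$ be uniform on $\Sigma^\circ$ and put $v=|\Sigma^\circ|$. Pass to a subsequence on which $\epsilon_N\le cN^{-1/d}$. Here $c$ is any finite constant for LP smoothing, and $c<\beta_dv^{1/d}$ for Wasserstein smoothing. Since $\beta_1=\beta_2=\infty$, this covers all the negative statements.

\emph{Step 1: residual divergence.} We claim that there are $\delta,p_0>0$ with the following property. For all large $N$, with probability at least $p_0$ under $U$, every $Q$ within distance $\epsilon_N$ of $P_N$ satisfies $\TV(Q,U)\ge\delta$.

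For LP smoothing, let $S$ be the $2\epsilon_N$-neighborhood of the sample. Every such $Q$ has $Q(S^c)\le2\epsilon_N$. With $\omega_d$ the volume of the unit ball,
\[
\E\,U(S^c)\ge\Big(1-\frac{\omega_d(2c)^d}{Nv}\Big)^N\ge4\delta
\]
for some $\delta>0$ and all large $N$. Thus $U(S^c)\ge2\delta$ with probability at least $2\delta$, and the claim follows.

For Wasserstein smoothing, Lemma~\ref{lem:potential} provides $b$ and $c''>c'>c$ such that
\[
R=N^{1/d}\|P_N-U\|_{bN^{-1/d}}
\]
has mean at least $c''$ for all large $N$. As $R\le2b$, we have $R\ge c'$ with probability at least $(c''-c')/(2b)$. On this event, $W(P_N,Q)\le\epsilon_N$ implies
\[
2b\TV(Q,U)\ge N^{1/d}\|Q-U\|_{bN^{-1/d}}\ge c'-c .
\]
This proves the claim.

\emph{Step 2: loss in the exponent.} Fix $r'<r''<r$ with $r'>\max\{0,r-2\delta^2\}$. Define $P$ by $\mathrm dP=e^{-g}\,\mathrm dU$, where $g(\xi)=\theta\xi^{(1)}+\log U[e^{-\theta\xi^{(1)}}]$ and $\xi^{(1)}$ is the first coordinate. The divergence $\KL(U,P)=Ug$ is continuous in $\theta\ge0$, vanishes at $0$ and is unbounded. Choose $\theta$ so that $Ug=r'$.

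For every $Q$ we have $\KL(Q,P)=\KL(Q,U)+Qg$. Under $U$, almost surely $P_N\to U$ weakly, and $\epsilon_N\to0$. Hence $Qg\to r'$ uniformly over all $Q$ within $\epsilon_N$ of $P_N$. By Step~1 and Pinsker's inequality, the event
\[
E_N=\{D^{\epsilon_N}(P_N,P)>r,\ P_Ng\le r''\}
\]
has probability at least $p_0/2$ under $U$ for large $N$. Therefore
\[
P^{\otimes N}(E_N)=\E_U\big[\mathbf 1_{E_N}e^{-NP_Ng}\big]\ge\frac{p_0}2\,e^{-r''N}.
\]
For the loss of Lemma~\ref{lem:loss}, the event $E_N$ implies disappointment. Since $r''<r$, uniform feasibility fails.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:threshold}: Sufficiency}
\begin{proof}
(i) If $N^{1/d}\epsilon_N\to\infty$, partition $\Sigma$ into $K=o(N)$ cells of diameter at most $\epsilon_N$. The lift \eqref{eq:lift} of $q=\hat p$ lies within $\epsilon_N$ of $P_N$ in both $W$ and $\LP$. So $D^{\epsilon_N}(P_N)\le\KL(\hat p,p)$. Each type $q$ has probability at most $e^{-N\KL(q,p)}$, and hence
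\[
\Prob[D^{\epsilon_N}(P_N)>r]\le\binom{N+K-1}Ne^{-rN}=e^{-rN+o(N)}.
\]

(ii) Fix $P$ and put $\tau=\min\{1,\sqrt r\}$.

\emph{Step 1: a sparse coupling.} Let $\mu$ have a bounded density with respect to $P^{\otimes N}$ and satisfy $\KL(\mu,P^{\otimes N})<rN$. Let $Q_k$ be its predictive laws and $\bar Q=N^{-1}\sum_{k=0}^{N-1}Q_k$. By \eqref{eq:chain}, convexity and Pinsker's inequality,
\[
\E_\mu\KL(\bar Q,P)<r,\qquad\sum_{k=0}^{N-1}\E_\mu\TV(Q_k,P)\le N\tau .
\]
Given the past, draw $(\xi_{k+1},\xi'_{k+1})$ from the maximal coupling of $Q_k$ and $P$. Then $(\xi_k)$ has law $\mu$, and the $\xi_k'$ are independent with law $P$. Writing $P'_N$ for the empirical distribution of the latter,
\[
P_N-\bar Q=P_N'-P+\frac MN,\qquad M=\sum_{k=0}^{N-1}\big(\delta_{\xi_{k+1}}-\delta_{\xi'_{k+1}}-Q_k+P\big).
\]
The signed measure $M$ has total mass zero, and $\E|M|(\Sigma)\le4N\tau$. For a Borel set $A$, the variable $M(A)$ is a sum of martingale differences whose conditional variances are at most $|Q_k-P|(A)$. By the Cauchy-Schwarz inequality, any partition into $K$ cells satisfies
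\[
\sum_A\E|M(A)|\le\sqrt{2KN\tau}.
\]

Enclose $\Sigma$ in a cube of diameter $\rho$, and telescope a $1$-Lipschitz function $f$ along the centers of the dyadic subcubes down to level $J$. This gives
\[
\E\sup_fMf\le\rho\sum_{j=1}^J2^{-j}\sqrt{2\cdot2^{jd}N\tau}+4\rho\,2^{-J}N\tau .
\]
For $N\tau\ge1$, choose $2^J$ within a factor two of $(N\tau)^{1/d}$. Since $d\ge3$, the right side is at most $C(N\tau)^{1-1/d}$, with $C$ depending only on $\Sigma$.

Fix $c_0>\beta_d|\Sigma|^{1/d}+C\tau^{1-1/d}$ and put $\epsilon_0=c_0N^{-1/d}$. By \eqref{eq:dss}, for all large $N$ and every such $\mu$,
\[
\E_\mu W(P_N,\bar Q)\le\epsilon_0 .
\]

\emph{Step 2: a fixed multiplier.} For these $N$ and every $\lambda>0$,
\begin{equation}\label{eq:slice}
\Prob[\Phi_\lambda(P_N)\ge r+\lambda\epsilon_0]\le e^{-rN}.
\end{equation}
Otherwise, conditioning $P^{\otimes N}$ on this event gives a law $\mu$ with $\KL(\mu,P^{\otimes N})<rN$. Step~1 and \eqref{eq:phi} then give $\E_\mu\Phi_\lambda(P_N)<r+\lambda\epsilon_0$, a contradiction.

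\emph{Step 3: a grid of multipliers.} Fix $\eta>0$, and let $\epsilon=(1+\eta)\epsilon_0$ and $\Lambda=r/(\eta\epsilon_0)$. Suppose that $D^\epsilon(P_N)>r$. By Lemma~\ref{lem:dual}, some $\lambda_0$ satisfies $\Phi_{\lambda_0}(P_N)>r+\lambda_0\epsilon$. Since $D^B(P_N)=0$, we have $\Phi_{\lambda_0}(P_N)\le\lambda_0B$, and so $\lambda_0\ge r/B$.

If $\lambda_0>\Lambda$, concavity and nonnegativity give
\[
\Phi_\Lambda(P_N)\ge\frac\Lambda{\lambda_0}\Phi_{\lambda_0}(P_N)\ge\Lambda\epsilon=r+\Lambda\epsilon_0 .
\]
If $\lambda_0\le\Lambda$, choose $\lambda=\Lambda(1+\eta)^{-j}$ with an integer $j\ge0$ such that $\lambda_0\le\lambda\le(1+\eta)\lambda_0$. Monotonicity gives $\Phi_\lambda(P_N)\ge r+\lambda\epsilon_0$.

Thus $\{D^\epsilon(P_N)>r\}$ is covered by $O(\log N)$ events of the form \eqref{eq:slice}, and its probability is $O(\log N)\,e^{-rN}$. Under the hypothesis of (ii), we can choose $c_0$ and $\eta$ so that $\epsilon_N\ge\epsilon$ for all large $N$. This completes the proof.
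\end{proof}

\end{document}
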